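\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ep}{\epsilon}

\title{An elementary proof of the bispectrality of the Noumi--Shiraishi series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Noumi and Shiraishi solved the bispectral problem for the Ruijsenaars--Macdonald
$q$-difference operators of $GL$ type by an explicit series. We give a short,
self-contained proof of their theorem, including the symmetries
$x\leftrightarrow s$ and $t\leftrightarrow q/t$, the meromorphic continuation and
the location of the poles. A single partial fraction identity shows that the series
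satisfies the first order equation. The duality is then obtained by setting one
variable equal to zero in the recurrence that defines the series.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the joint eigenfunctions of the Ruijsenaars--Macdonald operators
\begin{equation}
D_r^x=t^{\binom r2}\sum_{|I|=r}\ \prod_{i\in I,\,j\notin I}
\frac{tx_i-x_j}{x_i-x_j}\ \prod_{i\in I}T_{q,x_i}\qquad(r=1,\ldots,n).
\end{equation}
Here $0<|q|<1$, $t\in\C^*$, the index $I$ runs over subsets of $\{1,\ldots,n\}$, and
$T_{q,x_i}$ replaces $x_i$ by $qx_i$. The bispectral problem asks for a function of
$x=(x_1,\ldots,x_n)$ and $s=(s_1,\ldots,s_n)$ such that
\begin{equation}\label{bisp}
D_r^xf(x;s)=e_r(s)f(x;s),\qquad D_r^sf(x;s)=e_r(x)f(x;s)\qquad(r=1,\ldots,n),
\end{equation}
where $e_r$ is the $r$-th elementary symmetric polynomial.

The operators are due to Ruijsenaars \cite{R} and Macdonald \cite{M}. Meromorphic
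solutions of \eqref{bisp} were constructed by Cherednik \cite{C} and by van Meer and
Stokman \cite{MS} by means of double affine Hecke algebras. Noumi and Shiraishi
\cite{NS} solved the problem by the following series, which was proposed in \cite{S}.

Write $(u)_k=\prod_{m=0}^{k-1}(1-q^mu)$ for $0\le k\le\infty$. Let $M_n$ be the set of
arrays $\theta=(\theta_{ij})_{1\le i<j\le n}$ of nonnegative integers. With
$d_{ijk}=\sum_{a=k+1}^n(\theta_{ia}-\theta_{ja})$, put
\begin{gather}
c_n(\theta;s)=\prod_{1\le i<j\le k\le n}
\frac{(q^{d_{ijk}}ts_j/s_i)_{\theta_{ik}}}{(q^{d_{ijk}}qs_j/s_i)_{\theta_{ik}}}
\prod_{1\le i\le j<k\le n}
\frac{(q^{d_{ijk}-\theta_{jk}}qs_j/ts_i)_{\theta_{ik}}}
{(q^{d_{ijk}-\theta_{jk}}s_j/s_i)_{\theta_{ik}}},\label{cn}\\
p_n(x;s|q,t)=\sum_{\theta\in M_n}c_n(\theta;s)\prod_{i<j}(x_j/x_i)^{\theta_{ij}}.
\end{gather}
We regard $p_n$ as a formal power series in $z_i=x_{i+1}/x_i$ and $w_i=s_{i+1}/s_i$
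$(1\le i<n)$, and normalize it in two ways:
\begin{gather}
\varphi_n(x;s|q,t)=\Gamma_n(s)\,p_n(x;s|q,t),\qquad
\psi_n(x;s|q,t)=\Gamma_n(x)^{-1}p_n(x;s|q,t),\\
\Gamma_n(x)=\prod_{1\le i<j\le n}\gamma(x_j/x_i),\qquad
\gamma(u)=\frac{(qu)_\infty}{(qu/t)_\infty}.\nonumber
\end{gather}
Finally, let $E(x;s)=E(s;x)$ be a nonzero, possibly multivalued, meromorphic function
with $T_{q,x_i}E=t^{i-n}s_iE$ for all $i$. An example is
$q^{\sum_i\kappa_i\lambda_i}$, where $x_i=t^{n-i}q^{\kappa_i}$ and
$s_i=t^{n-i}q^{\lambda_i}$.

Our purpose is to give a simpler proof of the main result of \cite{NS}. Its formal
part is \cite[Theorems 1.4 and 4.4]{NS} and its analytic part is
\cite[Theorems 1.6 and 6.5]{NS}.

\begin{thm}[proved in Section \ref{ss:main}]\label{thm:A}
$(1)$ The series $E(x;s)\varphi_n(x;s|q,t)$ is a formal solution of \eqref{bisp}.

$(2)$ One has $\varphi_n|_{z=0}=\Gamma_n(s)$ and $\varphi_n|_{w=0}=\Gamma_n(x)$. Either
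of these conditions determines the formal solution in $E\cdot\C[[z,w]]$ uniquely.

$(3)$ The following symmetries hold:
\begin{gather}
\psi_n(x;s|q,t)=\psi_n(s;x|q,t)=\psi_n(x;s|q,q/t),\label{sympsi}\\
\varphi_n(x;s|q,t)=\varphi_n(s;x|q,t)
=\prod_{i<j}\frac{(tx_j/x_i)_\infty(ts_j/s_i)_\infty}
{(qx_j/tx_i)_\infty(qs_j/ts_i)_\infty}\,\varphi_n(x;s|q,q/t).\label{symphi}
\end{gather}
\end{thm}

\begin{thm}[proved in Section \ref{ss:conv}]\label{thm:B}
The series
\begin{equation}
F_n(x;s|q,t)=\prod_{i<j}(qx_j/tx_i)_\infty(qs_j/ts_i)_\infty\ \varphi_n(x;s|q,t)
\end{equation}
converges to a holomorphic function of $(z,w,t)\in\C^{n-1}\times\C^{n-1}\times\C^*$,
invariant under $x\leftrightarrow s$ and under $t\leftrightarrow q/t$. In particular,
$E\varphi_n$ is a meromorphic solution of \eqref{bisp}, and $\psi_n$ has at most
simple poles, lying on the divisors $q^kx_j/x_i=1$ and $q^ks_j/s_i=1$ $(i<j,\ k\ge1)$.
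\end{thm}

There are two proofs of Theorem \ref{thm:A} in \cite{NS}. Both obtain one half of
\eqref{bisp} from the integral transformation of Mimachi and Noumi \cite{MN}. For the
other half, the first proof uses the tableau formula for Macdonald polynomials, and the
second uses the operators of row type and their Wronski relations \cite{NSa}. The
duality can also be deduced from the Pieri rules for Macdonald polynomials, as in the
work of Di Francesco and Kedem \cite{DK}. None of these results is needed here. Our
tools are the residue theorem, the $q$-binomial theorem and Cauchy's inequalities.

The closest earlier argument is the second proof in \cite{NS}. From that paper we take
the gauge in which $t\leftrightarrow q/t$ is visible, and the idea of proving the
duality by writing the recurrence in $n$ as a product of two dual operators of row type
(Baxter operators). The same idea is used for the Toda chain in \cite{GLO} and for the
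hyperbolic Ruijsenaars system in \cite{BDKK}. It requires the eigenvalue of the Baxter
operator, which comes from the Wronski relations in \cite{NS} and from the commutativity
of Baxter operators in \cite{BDKK}. Our main observation is that \emph{this eigenvalue
equation is the recurrence itself, specialized at $x_{n+1}=0$}. It therefore suffices
to know that the series satisfies the first order equation, and this follows from one
partial fraction identity. The first order equation also locates the poles, so the
analysis of the higher order recursions in \cite[Section 2.3]{NS} is not needed either.

In Section 2 we reduce the eigenfunction equations to the one of first order. In
Section 3 we check that equation for the explicit series. Section 4 contains the proof
of the duality, and Section 5 the proof of convergence.

\medskip
We use the following conventions. We put $\tau=q/t$ and $\N=\{0,1,\ldots\}$. The unit
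vectors are $\ep_i$, and $\ep_I=\sum_{i\in I}\ep_i$. We use multi-index notation such as
$x^\mu$, $q^\mu x$ and $T_{q,x}^\mu$. The monomials in $z$ are the $x^{-\mu}$ with
$\mu\in Q_+=\sum_i\N(\ep_i-\ep_{i+1})$, and $\nu\le\mu$ means $\mu-\nu\in Q_+$. The
series defined above belong to
\[
\cR_n=\C[t^{\pm1}][[z_1,\ldots,z_{n-1},w_1,\ldots,w_{n-1}]].
\]
In Sections 2--4 we may thus treat $t$ as an indeterminate, or as a generic number; the
resulting identities specialize to every $t\in\C^*$. An equation homogeneous in $s$ is
read in $\cR_n$ after division by a power of $s_1$.

\section{Formal solutions of the first order equation}

In this section we show that a formal joint eigenfunction is characterized by the first
order equation and its leading coefficient.

\subsection{A partial fraction identity}
Put $a_c(u)=(1-cu)/(1-u)$. The following classical identity underlies the first order
kernel relation of \cite[Chapter VI]{M} and \cite{MN}.

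\begin{lem}\label{lem:pf}
For variables $x_1,\ldots,x_m$ and $y_1,\ldots,y_l$ we have
\begin{equation}
\sum_{j=1}^m\prod_{i\ne j}a_c\Big(\frac{x_j}{x_i}\Big)
\prod_{k=1}^l a_c\Big(\frac{y_k}{qx_j}\Big)
-\sum_{k=1}^l\prod_{i\ne k}a_c\Big(\frac{y_i}{y_k}\Big)
\prod_{j=1}^m a_c\Big(\frac{y_k}{qx_j}\Big)=\frac{c^m-c^l}{c-1}.
\end{equation}
\end{lem}

\begin{proof}
Let $\Phi(\zeta)=\prod_ja_c(\zeta/x_j)\prod_ka_c(y_k/q\zeta)$. The residues of
$\Phi(\zeta)\,d\zeta/\zeta$ at the points $x_j$ and $y_k/q$ are $c-1$ times the terms on
the left, signs included. Their sum is $\Phi(\infty)-\Phi(0)=c^m-c^l$.
\end{proof}

\subsection{Gauge transformation}
Following \cite[Section 2.2]{NS}, define
\begin{equation}
L_r=\sum_{|I|=r}s^{\ep_I}B_I(x)\,T_{q,x}^{\ep_I},\quad
B_I(x)=\prod_{\substack{i<j\\ i\notin I,\ j\in I}}\beta(x_j/x_i),\quad
\beta(u)=\frac{(1-tu)(1-\tau u)}{(1-u)(1-qu)}.
\end{equation}
These operators are unchanged by $t\leftrightarrow q/t$, and
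\begin{equation}\label{gauge}
(E\,\Gamma_n(x))^{-1}\circ D_r^x\circ E\,\Gamma_n(x)=L_r .
\end{equation}
Indeed, $t^{\binom r2}T_{q,x}^{\ep_I}E/E$ equals $s^{\ep_I}$ times one factor $t^{-1}$
for each pair $i<j$ with $i\in I$, $j\notin I$. With $u=x_j/x_i$, such a pair
contributes $t^{-1}a_t(1/u)\gamma(u/q)/\gamma(u)=1$ to the coefficient of
$s^{\ep_I}T_{q,x}^{\ep_I}$. A pair $i<j$ with $i\notin I$, $j\in I$ contributes
$a_t(u)\gamma(qu)/\gamma(u)=\beta(u)$, and the other pairs contribute $1$.

The \emph{first order equation} is $L_1\chi=e_1(s)\chi$, that is,
\begin{equation}\label{first}
\sum_{j=1}^n s_jB_j(x)\,T_{q,x_j}\chi=(s_1+\cdots+s_n)\chi,\qquad
B_j(x)=\prod_{i<j}\beta(x_j/x_i).
\end{equation}

\subsection{Uniqueness and the higher order equations}

\begin{lem}\label{lem:uniq}
Let $A$ be an integral domain containing $\C[w_1,\ldots,w_{n-1}]$ and $t^{\pm1}$. A
solution $\chi\in A[[z]]$ of \eqref{first} is determined by $\chi|_{z=0}$.
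\end{lem}

\begin{proof}
Write $\chi=\sum_{\mu\in Q_+}x^{-\mu}\chi_\mu$. Since $B_j|_{z=0}=1$, the coefficient of
$x^{-\mu}$ in \eqref{first} reads
\begin{equation}\label{rec}
\ell_\mu(s)\chi_\mu=\sum_{0\le\nu<\mu}\ell_{\mu\nu}(s)\chi_\nu,\qquad
\ell_\mu(s)=\sum_{j=1}^n(1-q^{-\mu_j})s_j,
\end{equation}
where the $\ell_{\mu\nu}$ are linear forms in $s$. For $\mu\ne0$ we have $\ell_\mu\ne0$.
\end{proof}

\begin{lem}\label{lem:higher}
Every solution $\chi\in\cR_n$ of \eqref{first} satisfies $L_r\chi=e_r(s)\chi$ for
$r=1,\ldots,n$.
\end{lem}

\begin{proof}
We first verify the well-known relation $[D_1^x,D_r^x]=0$ of \cite{R,M}. Put
$A_I=\prod_{i\in I,j\notin I}a_t(x_i/x_j)$ and $A_k=A_{\{k\}}$. Apart from the factor
$t^{\binom r2}$, a pair $(k,I)$ contributes
\[
\big(A_k(x)A_I(q^{\ep_k}x)-A_I(x)A_k(q^{\ep_I}x)\big)\,T_{q,x}^{\ep_k+\ep_I}
\]
to the commutator. If $k\in I$, this vanishes, because both products equal
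$A_kA_I\prod_{j\notin I}a_t(qx_k/x_j)/a_t(x_k/x_j)$. The pairs with $k\notin I$ and
$I\cup\{k\}=J$ together give $T_{q,x}^{\ep_J}$ the coefficient
\[
A_J\sum_{k\in J}\Big(\prod_{i\in J\setminus\{k\}}a_t(x_k/x_i)\,a_t(x_i/qx_k)
-\prod_{i\in J\setminus\{k\}}a_t(x_i/x_k)\,a_t(x_k/qx_i)\Big).
\]
This is zero by Lemma \ref{lem:pf}, applied with $c=t$ and both sets of variables equal
to $(x_j)_{j\in J}$, after cancelling the factor $a_t(1/q)$.

By \eqref{gauge}, $L_r$ commutes with $L_1$. Hence $s_1^{-r}(L_r-e_r(s))\chi\in\cR_n$
solves \eqref{first}. It vanishes at $z=0$ since $B_I|_{z=0}=1$, so it is zero by Lemma
\ref{lem:uniq}.
\end{proof}

\section{The explicit series as an eigenfunction}

In this section we prove that the explicit series, with its two arguments interchanged,
satisfies \eqref{first}. We abbreviate
\begin{equation}
P_n(x)=p_n(s;x|q,t),\qquad \Psi_n=\psi_n(s;x|q,t)=\Gamma_n(s)^{-1}P_n(x).
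\end{equation}

\subsection{Recurrence in the number of variables}
Let $x=(x_1,\ldots,x_{n+1})$ and $x'=(x_1,\ldots,x_n)$. For $\nu\in\N^n$ put
\begin{equation}\label{b}
b_\nu(x)=\prod_{1\le i<j\le n+1}\frac{(tx_j/x_i)_{\nu_i}}{(qx_j/x_i)_{\nu_i}}
\prod_{1\le i\le j\le n}
\frac{(q^{-\nu_j}\tau x_j/x_i)_{\nu_i}}{(q^{-\nu_j}x_j/x_i)_{\nu_i}},
\end{equation}
and put $b_\nu=0$ for $\nu\in\Z^n\setminus\N^n$. Split $\tilde\theta\in M_{n+1}$ into its
last column $\nu$ and the rest $\theta\in M_n$. In the product \eqref{cn} for
$c_{n+1}(\tilde\theta;x)$, the factors with $k=n+1$ give $b_\nu(x)$, and the others give
$c_n(\theta;q^{-\nu}x')$. Thus $P_1=1$ and
\begin{equation}\label{branch}
P_{n+1}(x)=\sum_{\nu\in\Z^n}v^\nu\,b_\nu(x)\,P_n(q^{-\nu}x'),\qquad
v^\nu=\prod_{i=1}^n(s_{n+1}/s_i)^{\nu_i}.
\end{equation}
The sum converges in $\cR_{n+1}$, since $v^\nu$ has degree $\nu_1+\cdots+\nu_n$ in $w_n$.

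\subsection{A relation for the coefficients}
In the next lemma and in the proof of Proposition \ref{prop:eigen}, $\ep_{n+1}$ is read
as $0$ when it is added to a vector of $\Z^n$.

\begin{lem}\label{lem:b}
For every $\nu\in\Z^n$,
\begin{equation}\label{brel}
\sum_{j=1}^{n+1}B_j(x)\,b_{\nu+\ep_j}(q^{\ep_j}x)
=b_\nu(x)+\sum_{k=1}^nB_k(q^{-\nu-\ep_k}x')\,b_{\nu+\ep_k}(x).
\end{equation}
\end{lem}

\begin{proof}
We may assume that $t\notin q^\Z$ and that $x$ is generic. Put
\[
g(u)=\frac{(qu)_\infty}{(tu)_\infty},\qquad h(u)=\frac{(\tau u)_\infty}{(u)_\infty},
\]
and for $y=(y_1,\ldots,y_n)$ define
\[
W(x,y)=\prod_{1\le i<j\le n+1}\frac{g(x_j/y_i)}{g(x_j/x_i)}\cdot
\frac{\prod_{1\le i\le j\le n}h(y_j/x_i)}{\prod_{1\le i<j\le n}h(y_j/y_i)}.
\]
Then
\begin{equation}\label{lim}
b_\nu(x)=\lim_{\eta\to1}h(\eta)^{-n}\,W(x,\eta q^{-\nu}x')\qquad(\nu\in\Z^n).
\end{equation}
For $\nu\in\N^n$ this follows from $g(q^mu)/g(u)=(tu)_m/(qu)_m$ and
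$h(u)/h(q^mu)=(\tau u)_m/(u)_m$. If some $\nu_i<0$, then
$h(\eta q^{-\nu_i})/h(\eta)\to0$ while the other factors have finite limits. By
\eqref{lim}, it suffices to prove
\begin{equation}\label{Wrel}
\sum_{j=1}^{n+1}B_j(x)\,W(q^{\ep_j}x,y)
=W(x,y)+\sum_{k=1}^nB_k(q^{-\ep_k}y)\,W(x,q^{-\ep_k}y).
\end{equation}

Write $a=a_\tau$. We have
\[
\frac{g(qu)}{g(u)}=\tau^{-1}a(1/qu),\qquad \frac{h(u)}{h(qu)}=a(u),\qquad
\beta(u)=\tau^{-1}a(u)\,a(1/qu).
\]
The following table shows by what each factor of $W$ is multiplied under the two kinds
of shift. In the first row we have included the factor $\beta(x_j/x_i)$ of $B_j(x)$,
respectively the factor $\beta(y_k/qy_i)$ of $B_k(q^{-\ep_k}y)$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{lll|lll}
\multicolumn{3}{c|}{x_j\to qx_j}&\multicolumn{3}{c}{y_k\to y_k/q}\\ \hline
1/g(x_j/x_i),&i<j:&a(x_j/x_i)&1/h(y_k/y_i),&i<k:&\tau^{-1}a(y_i/y_k)\\
1/g(x_i/x_j),&i>j:&\tau^{-1}a(x_j/x_i)&1/h(y_i/y_k),&i>k:&a(y_i/y_k)\\
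g(x_j/y_k),&k<j:&\tau^{-1}a(y_k/qx_j)&g(x_j/y_k),&j>k:&\tau^{-1}a(y_k/qx_j)\\
h(y_k/x_j),&k\ge j:&a(y_k/qx_j)&h(y_k/x_j),&j\le k:&a(y_k/qx_j)
\end{array}
\]
The factor $\tau^{-1}$ occurs $(n+1-j)+(j-1)=n$ times on the left and
$(k-1)+(n+1-k)=n$ times on the right. Hence \eqref{Wrel}, divided by $\tau^{-n}W(x,y)$,
is Lemma \ref{lem:pf} with $c=\tau$, $m=n+1$ and $l=n$.
\end{proof}

\subsection{The first order equation}

\begin{prop}\label{prop:eigen}
The series $\Psi_n$ solves \eqref{first}, and $\Psi_n|_{z=0}=1$.
\end{prop}

\begin{proof}
We show by induction that $P_n$ solves \eqref{first} and that $P_n|_{z=0}=\Gamma_n(s)$.
The case $n=1$ is trivial. Apply $L_1$ in $n+1$ variables to \eqref{branch}, and replace
$\nu$ by $\nu+\ep_j$ in the $j$-th term. Since $s_jv^{\nu+\ep_j}=s_{n+1}v^\nu$, we get
\[
L_1P_{n+1}=s_{n+1}\sum_{\nu\in\Z^n}v^\nu P_n(q^{-\nu}x')
\sum_{j=1}^{n+1}B_j(x)\,b_{\nu+\ep_j}(q^{\ep_j}x).
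\]
By the induction hypothesis,
\[
(s_1+\cdots+s_n)P_n(q^{-\nu}x')
=\sum_{k=1}^ns_kB_k(q^{-\nu}x')P_n(q^{-\nu+\ep_k}x').
\]
Inserting this in \eqref{branch} and shifting $\nu$ in the same way gives
\[
e_1(s)P_{n+1}=s_{n+1}\sum_{\nu\in\Z^n}v^\nu P_n(q^{-\nu}x')
\Big(b_\nu(x)+\sum_{k=1}^nB_k(q^{-\nu-\ep_k}x')\,b_{\nu+\ep_k}(x)\Big).
\]
The two expressions agree by Lemma \ref{lem:b}.

At $z=0$ only the factors with $i=j$ remain in \eqref{b}, and they equal
$\tau^{\nu_i}(t)_{\nu_i}/(q)_{\nu_i}$. The $q$-binomial theorem states that
$\sum_{m\ge0}(\tau u)^m(t)_m/(q)_m=\gamma(u)$. Therefore
$P_{n+1}|_{z=0}=\Gamma_n(s)\prod_{i=1}^n\gamma(s_{n+1}/s_i)=\Gamma_{n+1}(s)$.
\end{proof}

\section{Duality by specialization of the recurrence}

In this section we deduce Theorem \ref{thm:A} from Proposition \ref{prop:eigen}.

\subsection{Two consequences of uniqueness}

\begin{lem}\label{lem:two}
$(1)$ $\Psi_n$ is invariant under $t\leftrightarrow q/t$.\quad
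$(2)$ $\Psi_{n+1}|_{z_n=0}=\Psi_n$.
\end{lem}

\begin{proof}
Equation \eqref{first} is invariant under $t\leftrightarrow q/t$, so (1) follows from
Proposition \ref{prop:eigen} and Lemma \ref{lem:uniq}. For (2), set $z_n=0$ in the
equation for $\Psi_{n+1}$. Then $B_{n+1}$ becomes $1$ and $T_{q,x_{n+1}}$ becomes the
identity, so the terms $s_{n+1}\chi$ on the two sides of \eqref{first} cancel. Thus
$\Psi_{n+1}|_{z_n=0}$ solves the equation in $n$ variables, and it equals $1$ at $z=0$.
Now apply Lemma \ref{lem:uniq} with $A=\C[t^{\pm1}][[w_1,\ldots,w_n]]$.
\end{proof}

\subsection{The duality}
Let $\sigma$ be the involution of the rings $\cR_n\subset\cR_{n+1}$ that exchanges
$x\leftrightarrow s$ and $t\leftrightarrow q/t$ at the same time.

\begin{thm}\label{thm:dual}
For all $n\ge1$ we have $\sigma\Psi_n=\Psi_n$.
\end{thm}

\begin{proof}
We have $\Psi_1=1$. Assume the assertion for $n$. Let $k_\nu(x')=b_\nu|_{x_{n+1}=0}$, and
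define an operator $K$ on $\cR_{n+1}$ and two units of $\cR_{n+1}$ by
\[
K=\sum_{\nu\in\N^n}v^\nu k_\nu(x')\,T_{q,x'}^{-\nu},\qquad
\Lambda=\prod_{i=1}^n\gamma(s_{n+1}/s_i),\qquad
\bar\Lambda=\sigma\Lambda=\prod_{i=1}^n\frac{(qx_{n+1}/x_i)_\infty}{(tx_{n+1}/x_i)_\infty}.
\]
The factors of \eqref{b} with $j=n+1$ multiply to
$(T_{q,x'}^{-\nu}\bar\Lambda)/\bar\Lambda$, and the others to $k_\nu$. Moreover
$\Gamma_{n+1}(s)=\Lambda\,\Gamma_n(s)$. So \eqref{branch} can be written as
\begin{equation}\label{K1}
\Lambda\bar\Lambda\,\Psi_{n+1}=K(\bar\Lambda\,\Psi_n).
\end{equation}
Set $z_n=0$ here. Then $\bar\Lambda$ becomes $1$, and Lemma \ref{lem:two}(2) gives
\begin{equation}\label{K2}
\Lambda\,\Psi_n=K\Psi_n.
\end{equation}
Apply $\sigma$ to \eqref{K2}. By the induction hypothesis we obtain
$\bar\Lambda\Psi_n=\bar K\Psi_n$, where $\bar K=\sigma K\sigma$. Substituting this into
\eqref{K1} yields
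\begin{equation}\label{K3}
\Lambda\bar\Lambda\,\Psi_{n+1}=K\bar K\,\Psi_n.
\end{equation}
The operators $K$ and $\bar K$ commute. Indeed, $k_\nu$ depends only on $x$ and
$\sigma(k_\mu)$ only on $s$, so in either order the product is
\[
\sum_{\mu,\nu\in\N^n}q^{\sum_i\mu_i\nu_i}\,v^\nu k_\nu\ \sigma(v^\mu k_\mu)\
T_{q,x'}^{-\nu}\,T_{q,s'}^{-\mu},\qquad s'=(s_1,\ldots,s_n).
\]
Hence the right side of \eqref{K3} is fixed by $\sigma$. So is the unit
$\Lambda\bar\Lambda$, and therefore so is $\Psi_{n+1}$.
\end{proof}

\begin{rem}
In the notation of \cite{NS}, $K$ is the operator $K^{(x;s|q,t)}(qs_{n+1}/t)$. Thus
\eqref{K2} is the eigenvalue equation that is derived there from \cite{NSa}, and
\eqref{K3} is \cite[Theorem 1.5]{NS}.
\end{rem}

\subsection{Proof of Theorem \ref{thm:A}}\label{ss:main}
By Lemma \ref{lem:two}(1) and Theorem \ref{thm:dual}, $\Psi_n$ is invariant under
$t\leftrightarrow q/t$ and under $x\leftrightarrow s$ separately. This proves
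\eqref{sympsi} and shows that $\Psi_n=\psi_n(x;s|q,t)$. Since
\begin{equation}
\varphi_n(x;s|q,t)=\Gamma_n(x)\Gamma_n(s)\Psi_n,
\end{equation}
we obtain \eqref{symphi} and $\varphi_n|_{z=0}=\Gamma_n(s)$. By Proposition
\ref{prop:eigen}, Lemma \ref{lem:higher} and \eqref{gauge}, the series $E\varphi_n$
satisfies all the equations \eqref{bisp} in $x$. For any $t\in\C^*$, the uniqueness of a
solution with given value at $z=0$ follows from \eqref{gauge} and Lemma \ref{lem:uniq}
with $A=\C[[w]]$. The equations in $s$ and the assertions at $w=0$ follow by symmetry.
\qed

\section{Convergence of the formal solution}

In this section $n\ge2$ and $t$ is a nonzero complex number. We first locate the poles
of the coefficients and then estimate the series on a sequence of tori.

\subsection{Poles of the coefficients}
Write $\psi_n(x;s|q,t)=\sum_{\mu\in Q_+}x^{-\mu}\psi_\mu(s)$. The next statement
contains the regularity assertions of \cite[Theorem 1.1]{NS}. We prove it by comparing
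two denominators of the same rational function.

\begin{prop}\label{prop:poles}
For each $\mu\in Q_+$ and all sufficiently large $m$, the product
$\psi_\mu(s)\prod_{i<j}(qs_j/s_i)_m$ is a polynomial in $w$.
\end{prop}

\begin{proof}
The coefficient $\psi_\mu$ is a finite linear combination of the $c_n(\theta;s)$. So it
is a rational function of $s$, homogeneous of degree $0$, whose reduced denominator is a
product of linear forms $s_i-q^ks_j$ with $i<j$ and $k\in\Z$. On the other hand,
$\psi_0=1$, and \eqref{rec} shows by induction that
$\psi_\mu\prod_{0<\nu\le\mu}\ell_\nu$ is a polynomial in $s$.

A form $\ell_\nu$ with $\nu>0$ involves only $s_i$ and $s_j$ $(i<j)$ precisely when
$\nu=k(\ep_i-\ep_j)$ for some $k\ge1$. In that case
$\ell_\nu=(1-q^{-k})(s_i-q^ks_j)$. Hence the reduced denominator is a product of
\emph{distinct} forms $s_i-q^ks_j$ with $k\ge1$. For large $m$ the product in the
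statement is therefore a Laurent polynomial in $w$. It is also a power series in $w$, so
it is a polynomial.
\end{proof}

\subsection{An estimate on tori}
For $N\in\N$ let $\rho_N=|q|^{-N-1/n}$, and let $S_N$ be the torus
$|w_1|=\cdots=|w_{n-1}|=\rho_N$. Let $d(\theta)=\sum_{i<k}(k-i)\theta_{ik}$ be the total
degree in $z$ of the term of $p_n$ indexed by $\theta$. We estimate $c_n$ factor by
factor, as is done in \cite{LNS}. The radii are chosen so that the bound does not depend
on $N$.

\begin{lem}\label{lem:est}
For each compact set $V\subset\C^*$ there is a constant $C\ge1$ such that
$|c_n(\theta;s)|\le C^{2d(\theta)}$ for all $t\in V$, $N\in\N$, $w\in S_N$ and
$\theta\in M_n$.
\end{lem}

\begin{proof}
By \eqref{cn}, $c_n(\theta;s)$ is a product of $2d(\theta)$ factors $a_c(u)$ with
$c=\tau^{\pm1}$. In each of them either $u=q^ms_j/s_i$ with $i<j$ and $m\in\Z$, or
$u=q^m$ with $m\le-1$. On $S_N$ we have $|u|=|q|^\alpha$, where in the first case
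$\alpha\in\Z-(j-i)/n$ and in the second $\alpha\le-1$. In both cases $|\alpha|\ge1/n$.
Consequently
\[
|a_c(u)|=\Big|1+(1-c)\frac{u}{1-u}\Big|\le1+\frac{|1-c|}{1-|q|^{1/n}},
\]
and the right side is bounded for $t\in V$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}\label{ss:conv}
From the definitions,
\begin{equation}\label{F2}
F_n=\prod_{i<j}(qx_j/x_i)_\infty(qs_j/s_i)_\infty\ \psi_n
=\prod_{i<j}(qx_j/tx_i)_\infty(qs_j/s_i)_\infty\ p_n .
\end{equation}
Expand
\[
F_n=\sum_{k\in\N^{n-1}}z^kF_k(w)=\sum_{k,l\in\N^{n-1}}F_{k,l}\,z^kw^l,
\]
where the $F_{k,l}$ are Laurent polynomials in $t$. The first expression in \eqref{F2}
and \eqref{sympsi} give the two symmetries of $F_n$; in particular $F_{k,l}=F_{l,k}$. The
same expression and Proposition \ref{prop:poles} show that each $F_k(w)$ is entire.

Take $V$ and $C$ as in Lemma \ref{lem:est}, and put $r=1/(2C^2)$. For $t\in V$ and
$w\in S_N$,
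\[
\sum_{\theta\in M_n}|c_n(\theta;s)|\,r^{d(\theta)}
\le\sum_{\theta\in M_n}2^{-d(\theta)}\le2^{\binom n2}.
\]
The prefactor in the second expression of \eqref{F2} is holomorphic in $(z,w,t)$. Hence
$\sum_kz^kF_k(w)$ converges absolutely for $|z_i|\le r$, $w\in S_N$, $t\in V$, and its
sum is bounded there by a constant $H_N$. Write $|k|=\sum_ik_i$. Cauchy's inequalities,
first in $z$ and then for the entire function $F_k(w)$, give
\[
|F_{k,l}|\le H_N\,r^{-|k|}\rho_N^{-|l|}.
\]
Since $F_{k,l}=F_{l,k}$, the same bound holds with $k$ and $l$ exchanged. As in the
logarithmic convexity argument of \cite[Section 6.2]{NS}, we take the geometric mean of
the two bounds:
\[
|F_{k,l}|\le H_N\,(r\rho_N)^{-(|k|+|l|)/2}\qquad(t\in V).
\]
Here $r$ is independent of $N$, and $\rho_N\to\infty$. So the double series converges
absolutely and locally uniformly on $\C^{n-1}\times\C^{n-1}\times\C^*$, and its sum is
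holomorphic.

The statement on the poles of $\psi_n$ now follows from \eqref{F2}. Finally, the
equations \eqref{bisp} divided by $E$ hold for the Taylor series of $\varphi_n$ at
$z=w=0$, and therefore for the meromorphic function $\varphi_n$ itself.
\qed

\end{document}
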